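\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\DeclareMathOperator{\gerbe}{gerbe}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\Imm}{Im}
\DeclareMathOperator*{\LIM}{LIM}

\title{A direct proof of the transgression formula\\ for the index gerbe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of Dirac operators on odd-dimensional manifolds, parametrized by $B$,
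gives rise to two line bundles with connection over the loop space $LB$. One is
the transgression of Lott's index gerbe. The other is an adiabatic limit of
determinant bundles. A theorem of Bunke asserts that they are isomorphic.

We compare the two bundles by an elementary expansion of a heat operator along
a circle. This replaces the Bismut--Freed holonomy theorem, the
Atiyah--Patodi--Singer index theorem and the Bismut--Cheeger analysis of
adiabatic limits of eta invariants.

The theorem needs a correction: as originally stated, it is false if some loop
has odd spectral flow. We prove it in all other cases, and for arbitrary
families we determine the missing factor, a flat line bundle of order two.
\end{abstract}

\tableofcontents

\section{Loops of geometric families}

\subsection{Families and their Dirac operators}

We work in the setting of \cite{Bu}. A geometric family $\cE$ over $B$ consists
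of a fibre bundle $\pi:M\to B$ with closed fibres, an orientation, a spin
structure and a metric $g$ on the vertical bundle $T^v\pi$, a horizontal
distribution, and a hermitian bundle $V\to M$ with connection. We assume that
the fibres are odd-dimensional.

Let $H\to B$ be the bundle of fibrewise $V$-twisted spinors, $\nabla$ its
unitary connection \cite[Prop.~9.13]{BGV}, and $D$ the family of Dirac
operators. We write $X^h$ for horizontal lifts and $\Theta(X,Y)$ for the
vertical part of $[X^h,Y^h]$. Clifford multiplication satisfies
$c(v)^2=-|v|^2$. The spectral flow of $D$ along loops defines a class
$\sfl(\cE)\in H^1(B,\Z)$.

\subsection{The loop of a family}\label{loop}

The loop $L\cE$ is a geometric family over $LB\times\R_+$. Its fibre over
$(\gamma,\epsilon)$ is the total space of $\gamma^*M\to S^1=\R/\Z$, with the
metric $g\oplus\epsilon^{-2}dt^2$ and the bounding spin structure on $S^1$. The
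horizontal distribution and the twisting bundle are induced from $\cE$. Fixing
$\epsilon$ gives a family $L_\epsilon\cE$ over $LB$.

The vertical bundle of $L\cE$ is $\R e_0\oplus T^v\pi$, where
$e_0=\epsilon\partial_t^h$. By the Koszul formula its connection is the direct
sum connection plus an off-diagonal part, which is given by
\begin{equation}\label{koszul}
\langle\nabla_ve_0,w\rangle=\frac\epsilon2(\mathcal L_{\partial_t^h}g)(v,w)
\quad(v,w\in T^v\pi),\qquad
\nabla_{X^h}e_0=\frac\epsilon2\,\Theta(X,\partial_t).
\end{equation}
On spinors this part acts as $\frac12c(e_0)c(\nabla e_0)$. We identify the
spinors of either chirality with antiperiodic sections of $\gamma^*H$, so that
$e_0$ and $v\in T^v\pi$ act as
\[
\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\begin{pmatrix}0&c(v)\\c(v)&0\end{pmatrix}.
\]
This fixes the grading. The first formula in (\ref{koszul}) contributes to the
Dirac operator exactly the divergence term contained in $\nabla_t$. Hence the
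positive half of the Dirac operator of $L_\epsilon\cE$ is $\epsilon\nabla_t+D$.

Let $\det(L\cE)$ be the determinant bundle with its Quillen metric and
Bismut--Freed connection. Parallel transport in the direction of $\R_+$ carries
the connection of $\det(L_\epsilon\cE)$ to a connection $\nabla^\epsilon$ on
$\det(L_1\cE)$, and $\partial_\epsilon\nabla^\epsilon$ is the contraction of
the curvature of $\det(L\cE)$ with $\partial_\epsilon$. This curvature is a
constant multiple of the degree two part of the fibre integral of the local
index form $\hat A\wedge\mathrm{ch}$ \cite[Thm.~10.35]{BGV}. By (\ref{koszul})
it is polynomial in $\epsilon$. Therefore
$\nabla^0=\lim_{\epsilon\to0}\nabla^\epsilon$ exists, and its holonomy is the
limit of the holonomies. The resulting bundle with connection is denoted by
$\det(L_0\cE)$.

\subsection{Transgression and surface holonomy}\label{trans}

The transgression $T\mathcal L$ of a hermitian line bundle with connection is
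its holonomy function. It determines $\mathcal L$ up to isomorphism. The
transgression $T\cG$ of a gerbe with connection on $B$ is a hermitian line
bundle with connection on $LB$ \cite[Ch.~6]{Br}.

We regard a loop in $LB$ as a map $\Gamma:\Sigma\to B$. Here
$\Sigma=S^1\times S^1$ has coordinates $(y,t)$ and orientation $dy\wedge dt$,
and $\Gamma(y,\cdot)\in LB$. Then $T^2\cG(\Gamma)$ is the surface holonomy of
$\Gamma^*\cG$. Recall that surface holonomy is multiplicative. On the gerbe
given by a global two-form $F$ it is $\exp(2\pi\ii\int_\Sigma F)$. On the flat
gerbe given by a $\{\pm1\}$-valued \v Cech cocycle it is the value of the
cocycle on $[\Sigma]$.

\subsection{The transgression formula}\label{main}

Let $\gerbe(\cE)$ be the index gerbe of Lott \cite{Lo}, see
Subsection~\ref{cuts}. Let $\mathcal O$ be the flat hermitian line bundle on
$B$ with holonomy $(-1)^{\sfl(\cE)}$, and let $ev_0:LB\to B$ be evaluation at
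$0$. We define the flat line bundle $\cS(\cE)$ on $LB$ to be
$(ev_0^*\mathcal O)^{\otimes a}$ over the loops of spectral flow $a$.

\begin{theorem}\label{thm}
For every geometric family $\cE$ with odd-dimensional fibres there is an
isomorphism of hermitian line bundles with connection
\[
\det(L_0\cE)\cong T\gerbe(\cE)\otimes\cS(\cE).
\]
In particular, $\det(L_0\cE)\cong T\gerbe(\cE)$ over the loops of even spectral
flow. This isomorphism exists over all of $LB$ if and only if every loop has
even spectral flow.
\end{theorem}

For the ``only if'' note that, if $\gamma$ has odd spectral flow, then
$\cS(\cE)$ has holonomy $-1$ along $\Gamma(y,t)=\gamma(y+t)$.

In \cite[Thm.~1.6]{Bu} the formula is stated without $\cS(\cE)$.
Subsection~\ref{example} contains a counterexample to that statement which is
independent of our proof. The sign is lost in \cite[Sec.~4.5]{Bu}. There a map
$\Sigma\to S^1$ is extended over a solid torus, but the spin structure of
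$\Sigma$ need not extend. The additivity of the index gerbe used there also
holds only up to a sign (Lemma~\ref{sum}).

Let $\cF$ be a geometric family over $\Sigma$ with odd-dimensional fibres. We
write $h(\cF)$ for the surface holonomy of $\gerbe(\cF)$, and
$d_\epsilon(\cF)$, $\epsilon\ge0$, for the holonomy of $\det(L_\epsilon\cF)$
along the loop given by $\mathrm{id}_\Sigma$. Let $a$ and $b$ be the spectral
flows of $\cF$ along the $t$-circle and the $y$-circle. All constructions
commute with pull-back. Thus Theorem~\ref{thm} is obtained by applying the
following proposition to $\cF=\Gamma^*\cE$.

\begin{prop}\label{torus}
We have $d_0(\cF)=(-1)^{ab}h(\cF)$.
\end{prop}

The proof in \cite{Bu} turns $d_\epsilon$ into a limit of eta invariants by the
holonomy theorem of \cite{BF}, merges two adiabatic limits, and then adapts the
rescaling argument of Bismut--Cheeger \cite{BC} to a perturbed operator. The
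Atiyah--Patodi--Singer theorem enters in the treatment of the spectral flow.
For adiabatic limits of eta forms in much greater generality see Liu \cite{Li}.

We keep three ideas of \cite{Bu}: the reduction to tori, the use of an
invertible perturbation, and the cancellation of the spectral flow. But we
compute the limit of the connection form of the determinant bundle directly.
The tool is a semiclassical expansion of Wigner--Kirkwood type \cite{Ki}. The
usual difficulty is uniformity in $\epsilon$ for small heat times. It
disappears here, because the integrand is a \emph{polynomial} in $\epsilon$ up
to an error which is small in $L^1$. Closest in spirit is the work of Moroianu
\cite{Mo}, who proved the holonomy theorem without rescaling, using the
adiabatic pseudodifferential calculus.

Apart from basic elliptic theory and the construction of the objects in
Theorem~\ref{thm}, we quote two results. They are stated as (MP) and (BF) in
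Subsection~\ref{dethol}. Neither concerns adiabatic limits.

\section{The determinant bundle over a circle}

\subsection{Operators along the loops}\label{ops}

Let $\cF$ be a family over $\Sigma$. Let $Z_y$ be its total space over
$\{y\}\times S^1$, and let $\cH_y$ be the space of antiperiodic $L^2$-sections
of $H$ over this circle. We write $\Tr$ for the trace on $\cH_y$ and $\tr$ for
the trace on a fibre of $H$. A \emph{fibrewise} operator is a smooth family $K$
of operators on the fibres of $H$. We set
\[
\dot K=[\nabla_t,K],\quad K'=[\nabla_y,K],\quad
\Omega=[\nabla_y,\nabla_t],\quad
\kappa=c(\Theta(\partial_y,\partial_t)),\quad p=-\ii\epsilon\nabla_t .
\]
The operators $\Omega$ and $\kappa$ are fibrewise and skew-symmetric, of orders
one and zero. The operator $p$ is selfadjoint, and $[p,K]=-\ii\epsilon\dot K$.

Let $A$ be the sum of $D$ and a selfadjoint fibrewise smoothing operator. Put
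\[
P=\ii p+A,\qquad \Delta_+=P^*P=p^2+A^2-\epsilon\dot A,\qquad
\Delta_-=PP^*=p^2+A^2+\epsilon\dot A .
\]
Fibrewise smoothing operators are bounded on all Sobolev spaces of $Z_y$. So
$\Delta_\pm$ have discrete spectrum, and their heat operators are smoothing and
depend smoothly on parameters. By (\ref{koszul}), the connections of
$L_\epsilon\cF$ on the two copies $\cH^\pm$ of $\cH$ are
$\nabla_y\mp\frac\epsilon4\kappa$. The covariant derivative of
$P:\cH^+\to\cH^-$ with respect to $y$ is therefore
\begin{equation}\label{Pprime}
P':=A'+\epsilon\Omega+\frac\epsilon4(\kappa P+P\kappa)
=A'+\epsilon\Big(\Omega+\frac{\kappa A+A\kappa}4+\frac\ii2\kappa p\Big)
+\frac{\epsilon^2}4\dot\kappa .
\end{equation}

Let $\langle\,\cdot\,\rangle_u$ be the mean with respect to the probability
measure $\sqrt{u/\pi}\,\ee^{-u\xi^2}d\xi$. Thus $\langle\xi\rangle_u=0$ and
$\langle\xi^2\rangle_u=1/(2u)$. By $\|\cdot\|_1$ we denote trace norms.

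\begin{lem}\label{trace}
For fibrewise smoothing $K$, all $\epsilon,u>0$ and every $N\ge1$,
\[
\Big|\Tr(Kp^j\ee^{-up^2})-\frac{\langle\xi^j\rangle_u}{\epsilon\sqrt{4\pi u}}
\int_{S^1}\tr K\,dt\Big|
\le C_{j,N}\,u^{-j/2}(\epsilon\sqrt u)^N\sup_t\|K\|_1 .
\]
\end{lem}

\begin{proof}
We have $p^j\ee^{-up^2}=\int_\R k(x)\ee^{-x\nabla_t}dx$, where
$\ee^{-x\nabla_t}$ is parallel transport and
\[
k(x)=\frac1{2\pi\epsilon}\int_\R\xi^j\ee^{\ii\xi x/\epsilon-u\xi^2}d\xi
=\epsilon^{-1}u^{-(j+1)/2}\phi_j\Big(\frac x{\epsilon\sqrt u}\Big)
\]
for a Schwartz function $\phi_j$. Only $x\in\Z$ contributes to the kernel on
the diagonal of $S^1\times S^1$. The value $x=0$ gives the main term. For the
others use $|\phi_j(x)|\le C|x|^{-N-1}$ and the unitarity of parallel
transport.
\end{proof}

\subsection{Holonomy in terms of an invertible perturbation}\label{dethol}

We recall the construction of \cite{BF}, see also \cite[Sec.~9.7]{BGV}.
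Consider a smooth family of operators $P$ as above. Where $\lambda>0$ is not an
eigenvalue of $\Delta_+$, the determinant bundle is
$\det(\cH^+_{<\lambda})^{-1}\otimes\det(\cH^-_{<\lambda})$. These pieces are
glued by determinants of $P$. For $\delta>0$ add to the projected connection
the one-form
\[
\Tr\big((\nabla P)\varphi(\Delta_+)P^*\big),\qquad
\varphi(x)=\frac{\ee^{-\delta x}-1_{[0,\lambda)}(x)}x .
\]
The result is a connection $\nabla^{(\delta)}$ which is independent of
$\lambda$. Where $P$ is invertible, its connection form in the section $\det P$
is
\begin{equation}\label{beta}
\beta=\Tr(P^{-1}(\nabla P)\ee^{-\delta\Delta_+})
=\int_\delta^\infty\Tr((\nabla P)\ee^{-u\Delta_+}P^*)\,du .
\end{equation}
We use the following two known facts.

\begin{itemize}
\item[(BF)] For the unperturbed Dirac operators of a fixed geometric family,
$\Imm\Tr((\nabla P)\ee^{-u\Delta_+}P^*)$ is integrable at $u=0$. Consequently
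the imaginary part of the difference between $\nabla^{(\delta)}$ and the
Bismut--Freed connection tends to zero as $\delta\to0$, locally uniformly
(\cite{BF}; \cite[Sec.~9.7, Thm.~10.32]{BGV}).

\item[(MP)] Suppose that the base is compact and the index of $D$ in $K^1$
vanishes. Then there are a selfadjoint fibrewise smoothing operator $Q$ and
$R>0$ such that $D+Q$ is invertible and
$Q=1_{[-R,R]}(D)\,Q\,1_{[-R,R]}(D)$ \cite[Prop.~1, Lemma~8]{MP}.
\end{itemize}

In $K^1(\Sigma)\cong\Z^2$ the index of $\cF$ is $(a,b)$. For the rest of this
subsection we assume $a=b=0$, choose $Q$ as in (MP), and put $A=D+Q$. Fix
$\nu>0$ with $A^2\ge2\nu$. By ellipticity
$|\langle\dot A\psi,\psi\rangle|\le C\|A\psi\|^2$. So for all sufficiently
small $\epsilon$ we have
\begin{equation}\label{gap}
\Delta_\pm\ge p^2+\tfrac12A^2\ge\nu ,
\end{equation}
and $P$ is invertible. For such $\epsilon$ we define
\[
\alpha_\epsilon(u)=\ii\Imm\int_{S^1}\Tr(P'\ee^{-u\Delta_+}P^*)\,dy .
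\]

\begin{lem}\label{detlem}
The limit $\int_0^\infty\alpha_\epsilon\,du:=
\lim_{\delta\to0}\int_\delta^\infty\alpha_\epsilon\,du$ exists, and
\[
d_\epsilon(\cF)=\exp\Big(-\int_0^\infty\alpha_\epsilon\,du\Big).
\]
\end{lem}

\begin{proof}
In this proof $\epsilon$ is fixed, and $P=\ii p+D+rQ$ is considered as a family
over the cylinder $(y,r)\in S^1\times[0,1]$. At $r=0$ the phase of the holonomy
of $\nabla^{(\delta)}$ tends to $d_\epsilon(\cF)$, by (BF). At $r=1$ it equals
$\exp(-\int_\delta^\infty\alpha_\epsilon\,du)$, by (\ref{beta}). If this
exponential converges, then so does the exponent, which is continuous in
$\delta$. By Stokes' theorem it therefore suffices to show that the curvature
of $\nabla^{(\delta)}$ tends to zero uniformly.

Where $P$ is invertible, put $X=P^{-1}\nabla P$. Duhamel's formula gives
\[
d\beta=-\Tr(X\wedge X\ee^{-\delta\Delta_+})+\int_0^\delta
\Tr\big(X\ee^{-w\Delta_+}\wedge(\Delta_+X+(\nabla P^*)P)\,
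\ee^{-v\Delta_+}\big)dw ,
\]
with $v=\delta-w$. The two terms which contain $X$ twice cancel. To see this,
integrate the $w$-derivative of
$\Tr(X\ee^{-w\Delta_+}\wedge X\ee^{-v\Delta_+})$ over $[0,\delta]$ and use the
graded cyclicity of the trace. So the value of the curvature on
$(\partial_y,\partial_r)$ is
\begin{equation}\label{curv}
2\ii\Imm\int_0^\delta\Tr\big(P'\ee^{-w\Delta_+}Q\,\ee^{-v\Delta_-}\big)dw .
\end{equation}
The operator $Q(\ii p+A)^{-1}$ is compact, so for each $y$ there are only
finitely many $r\in[0,1]$ at which $P$ is not invertible. By continuity,
(\ref{curv}) holds everywhere.

Let $K$ be fibrewise smoothing; below, the $K_i$ denote further operators of
this kind. We have $\Delta_\pm K-Kp^2=K_0+K_1p$, and thus
\[
\ee^{-w\Delta_\pm}K=K\ee^{-wp^2}
-\int_0^w\ee^{-(w-x)\Delta_\pm}(K_0+K_1p)\ee^{-xp^2}dx .
\]
By Lemma~\ref{trace} the Hilbert--Schmidt norm of $Kp^j\ee^{-xp^2}$ is
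$O(x^{-1/4-j/2})$. By ellipticity $\|P'\ee^{-x\Delta_+}\|=O(x^{-1/2})$. Hence,
in Hilbert--Schmidt norm,
\[
\ee^{-v\Delta_-}K=K\ee^{-vp^2}+O(v^{1/4}),\qquad
P'\ee^{-w\Delta_+}Q=K_2\,p\,\ee^{-wp^2}+O(w^{-1/4}).
\]
Take $K=\chi(D)$, where $\chi\in C_c^\infty(\R)$ is real and equals $1$ on
$[-R,R]$. Then $Q=QK^*$, and the trace in (\ref{curv}) is
\[
\Tr(KK_2\,p\,\ee^{-\delta p^2})+O(w^{-1/4}v^{-1/4}+w^{-3/4}v^{1/4}).
\]
The first term is bounded by Lemma~\ref{trace}, since
$\langle\xi\rangle_\delta=0$. Thus (\ref{curv}) is $O(\delta^{1/2})$.
\end{proof}

\subsection{An example with odd spectral flow}\label{example}

Let $B=S^1$ and let $M=S^1\times S^1$ be the flat torus with coordinates
$(x,z)$. Let $V$ be the line bundle whose sections satisfy
$\psi(x+1,z)=\ee^{-2\pi\ii z}\psi(x,z)$, with the connection
$d+2\pi\ii x\,dz$. With periodic spinors on the fibre we obtain a family $\cE$
with $D=-\ii\partial_z+2\pi x$ and $\nabla_x=\partial_x$. Every gerbe with
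connection on a circle is trivial. So $T\gerbe(\cE)$ is trivial.

Let $\Gamma(y,t)=y+t$, and write spinors of the loop family as
$\sum_n\psi_n(y,t)\ee^{2\pi\ii nz}$. Antiperiodicity in $t$ and periodicity in
$y$ read
\[
\psi_n(y,t+1)=-\psi_{n+1}(y,t),\qquad \psi_n(y+1,t)=\psi_{n+1}(y,t).
\]
Thus $\psi_0$ identifies $\cH_y$ with $L^2(\R)$, the gluing rule is
$\psi_0(y+1,t)=-\psi_0(y,t+1)$, and $P=\epsilon\partial_t+2\pi(y+t)$. This
operator is surjective. Its kernel is spanned by $\ee^{-\pi(y+t)^2/\epsilon}$,
which satisfies the gluing rule with the opposite sign. All the operators
commute with complex conjugation on $L^2(\R)$, so the connection form in the
corresponding frame of the determinant bundle is real. Hence
$d_\epsilon(\Gamma^*\cE)=-1$ for all $\epsilon$, and
$\det(L_0\cE)\not\cong T\gerbe(\cE)$.

\section{The index gerbe over a torus}

\subsection{Description by spectral cuts}\label{cuts}

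Let $A$ be an invertible selfadjoint perturbation of $D$ by a fibrewise
smoothing operator, over an open subset of $\Sigma$. Lott \cite{Lo} associates
to it the two-form
\[
F(A)=\frac1{2\pi\ii\sqrt\pi}\LIM_{\delta\to0}\int_\delta^\infty
\big[\Tr_\sigma(\partial_s\mathbb A_s\,\ee^{-\mathbb A_s^2})\big]_{(2)}ds,
\qquad
\mathbb A_s=s\sigma A+\nabla+\frac\sigma{4s}c(\Theta).
\]
Here $\sigma$ is odd, $\sigma^2=1$, $\Tr_\sigma(K_0+\sigma K_1)=\tr K_1$, and
$\LIM$ is the constant term of the asymptotic expansion. On a surface
\[
\mathbb A_s^2=s^2A^2-s\sigma\nabla A+\nabla^2
+\tfrac14\big(Ac(\Theta)+c(\Theta)A\big).
\]
In the Duhamel expansion of the integrand, the term quadratic in $\nabla A$ is
\[
-u\int_0^1r\tr\big(A\ee^{-ruA^2}\nabla A\wedge\ee^{-(1-r)uA^2}\nabla A\big)dr,
\qquad u=s^2 .
\]
Adding the terms linear in $\nabla^2$ and $c(\Theta)$ we obtain
\begin{equation}\label{F}
-2\pi\ii F(A)(\partial_y,\partial_t)
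=\LIM_{\delta\to0}\int_\delta^\infty f_A(u)\frac{du}{\sqrt{4\pi u}},
\end{equation}
where
\begin{align}
f_A(u)&=\tr\Big(\big(\Omega A+\tfrac12\kappa A^2+\tfrac1{4u}\kappa\big)
\ee^{-uA^2}\Big)+\tr(A'J(u)),\label{f}\\
J(u)&=u\int_0^1\ee^{-(1-r)uA^2}\big(r\dot AA-(1-r)A\dot A\big)
\ee^{-ruA^2}dr .\label{J}
\end{align}
Since $\Omega$, $\kappa$ and $J$ are skew-symmetric, $f_A$ is imaginary.

The index gerbe is defined by local invertible operators
$D_\alpha=D+h_\alpha(D)$ with $h_\alpha\in C_c^\infty(\R)$. Its class does not
depend on their choice \cite[Thm.~1]{Lo}. We use spectral cuts, as in
\cite{CMM}. Choose a finite open cover $(U_\alpha)$ and numbers $\mu_\alpha>1$,
increasing with $\alpha$, such that $\pm\mu_\alpha$ are not eigenvalues of $D$
over $\overline U_\alpha$. The $\mu_\alpha$ can be taken as large as we like.
Put
\[
E_\alpha=1_{(-\mu_\alpha,\mu_\alpha)}(D),\qquad
D_\alpha=(1-E_\alpha)D-E_\alpha .
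\]
For $\alpha<\beta$ let $H_{\alpha\beta}$ be the spectral bundle of $D$ for the
interval $(\mu_\alpha,\mu_\beta)$. Then $\gerbe(\cF)$ consists of the line
bundles $L_{\alpha\beta}=(\det H_{\alpha\beta})^{-1}$ with the projected
connections, the wedge products
\begin{equation}\label{wedge}
\det H_{\alpha\beta}\otimes\det H_{\beta\gamma}\to\det H_{\alpha\gamma},
\qquad\alpha<\beta<\gamma,
\end{equation}
and the two-forms $F(D_\alpha)$. The ranks $n_{\alpha\beta}$ of the
$H_{\alpha\beta}$ form a \v Cech cocycle which represents $\pm\sfl(\cF)$.
Taking the wedge products in the opposite order changes (\ref{wedge}) by the
coboundary of $(-1)^{n_{\alpha\beta}(n_{\alpha\beta}-1)/2}$, and so gives an
isomorphic gerbe.

\subsection{Holonomy. Vanishing spectral flow}

In this subsection $a=b=0$, and $A=D+Q$ is as in Subsection~\ref{dethol}.
Versions of the next lemma appear in \cite[Sec.~4.4]{Bu} and
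\cite[Sec.~9.4]{Bu2}; for the finite-dimensional case see \cite[Prop.~5]{Lo}.
We prove it by evaluating (\ref{F}) in an eigenbasis.

\begin{lem}\label{gerbelem}
We have $h(\cF)=\exp(2\pi\ii\int_\Sigma F(A))$.
\end{lem}

\begin{proof}
Take all $\mu_\alpha>R+\sup\|Q\|$, and let $W_\alpha$ be the spectral bundle of
$A$ for $(0,\mu_\alpha)$. Then $W_\beta=W_\alpha\oplus H_{\alpha\beta}$. The
wedge product gives parallel trivializations of
$(\det W_\alpha)^{-1}\otimes L_{\alpha\beta}\otimes\det W_\beta$, and these are
compatible with (\ref{wedge}) by associativity. So $\gerbe(\cF)$ is isomorphic
to the gerbe of the global form $F(A)$, provided that
\begin{equation}\label{jump}
F(A)=F(D_\alpha)-\frac1{2\pi\ii}\tr R^{W_\alpha},
\end{equation}
where $R^{W_\alpha}$ is the curvature of the projected connection.

Let $C$ be $A$ or $D_\alpha$, and write $E=E_\alpha$, $\mu=\mu_\alpha$. In both
cases $C-D=E(C-D)E$, and $E$ is the spectral projection of $C$ for
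$(-\mu,\mu)$. The terms of $f_C$ containing $\kappa$ contribute
$\frac12(4\pi\delta)^{-1/2}\tr(\kappa\ee^{-\delta C^2})$ to the integral in
(\ref{F}). For the two choices of $C$ these contributions differ by
$O(\delta^{1/2})$, so we may disregard them.

We expand the other terms in an orthonormal eigenbasis of $C$ with eigenvalues
$\lambda_j$, using the same basis of $\ker E$ in both cases. Since
$(1-E)(\nabla(C-D))(1-E)=0$, the summands all of whose indices belong to
$\ker E$ do not depend on $C$. Let $\sum'$ denote the sum over the remaining
indices. Its matrix elements decrease rapidly, so we can integrate it termwise
over $(0,\infty)$. We have
$\int_0^\infty\lambda\ee^{-u\lambda^2}(4\pi u)^{-1/2}du=\frac12\sgn\lambda$,
and the coefficient of $C'_{jk}\dot C_{kj}$ integrates to
\[
\frac14\int_0^1\frac{r\lambda_j-(1-r)\lambda_k}
{(r\lambda_j^2+(1-r)\lambda_k^2)^{3/2}}\,dr
=\frac{\sgn\lambda_j-\sgn\lambda_k}{2(\lambda_j-\lambda_k)^2}.
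\]
Such quotients are read as $0$ if $\lambda_j=\lambda_k$. The result is
$\Lambda(\frac12\sgn)$, where
\[
\Lambda(\chi)={\sum_j}'\chi(\lambda_j)\Omega_{jj}
+{\sum_{j,k}}'\,\frac{\chi(\lambda_j)-\chi(\lambda_k)}
{(\lambda_j-\lambda_k)^2}\,C'_{jk}\dot C_{kj}.
\]
On the spectrum, $\frac12\sgn=1_{(0,\mu)}+1_{(\mu,\infty)}-\frac12$. If $\chi$
is one of the two indicator functions and $\Pi=\chi(C)$, then
$(\nabla\Pi)_{jk}=\frac{\chi(\lambda_j)-\chi(\lambda_k)}{\lambda_j-\lambda_k}
(\nabla C)_{jk}$. With the respective projections $\Pi$ this gives
\[
\Lambda(1_{(0,\mu)})=\tr(\Pi\Omega+\Pi[\Pi',\dot\Pi]),\qquad
\Lambda(1_{(\mu,\infty)})=-\tr(E[\Pi',\dot\Pi]),\qquad
\Lambda(1)=\tr(E\Omega).
\]
The last two expressions do not depend on $C$. The first is
$\tr R^{W_\alpha}(\partial_y,\partial_t)$ for $C=A$, and it vanishes for
$C=D_\alpha$. This proves (\ref{jump}).
\end{proof}

The following proposition will be shown in Subsection~\ref{limitproof}.

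\begin{prop}\label{limit}
We have $\displaystyle\lim_{\epsilon\to0}\int_0^\infty\alpha_\epsilon\,du
=-2\pi\ii\int_\Sigma F(A)$.
\end{prop}

Together with Lemmas~\ref{detlem} and \ref{gerbelem} it gives
$d_0(\cF)=h(\cF)$. This is Proposition~\ref{torus} for $a=b=0$.

\subsection{Holonomy. General case}

\begin{lem}\label{sum}
Both $d_0(\cF)$ and $(-1)^{ab}h(\cF)$ are multiplicative under fibrewise
disjoint union.
\end{lem}

\begin{proof}
The determinant bundle of a direct sum is the tensor product of the determinant
bundles. This settles the case of $d_0$.

For two families $\cF,\tilde\cF$ we use the same cover and the same cuts. The
two-forms add, and $\det(H_{\alpha\beta}\oplus\tilde H_{\alpha\beta})
=\det H_{\alpha\beta}\otimes\det\tilde H_{\alpha\beta}$. In (\ref{wedge}) we
have to move $\det\tilde H_{\alpha\beta}$ past $\det H_{\beta\gamma}$. So the
gerbe of the union differs from the product of the gerbes by the cocycle
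$(-1)^{\tilde n_{\alpha\beta}n_{\beta\gamma}}$. (This sign is familiar from the
graded Brauer group \cite{DK}.) The cocycle represents
$\sfl(\tilde\cF)\cup\sfl(\cF)$ modulo $2$. Hence
\[
h(\cF\sqcup\tilde\cF)=(-1)^{a\tilde b+\tilde ab}\,h(\cF)\,h(\tilde\cF),
\]
which is the assertion.
\end{proof}

By the lemma we may assume that all components of the fibres have the same
dimension. Let $\cF_1$ and $\cF_2$ be the pull-backs of $\cF$ under
$(y,t)\mapsto(0,-t)$ and $(y,t)\mapsto(-y,0)$. Their spectral flows are
$(-a,0)$ and $(0,-b)$. So Proposition~\ref{torus} holds for
$\cF\sqcup\cF_1\sqcup\cF_2$, and it remains to check it for $\cF_1$ and
$\cF_2$.

Both families are pulled back from a circle, so $h(\cF_1)=h(\cF_2)=1$. The
family $\cF_1$ is constant in $y$, whence $d_\epsilon(\cF_1)=1$. The family
$\cF_2$ is constant in $t$. Its operator $P$ is the direct sum of the operators
$D+\ii\xi$ with $\xi\in2\pi\epsilon(\Z+\frac12)$, and is therefore invertible.
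Moreover
\[
\beta(\partial_y)=\sum_\xi
\tr\big((D+\ii\xi)^{-1}D'\ee^{-\delta(D^2+\xi^2)}\big)
\]
is real, by the symmetry $\xi\mapsto-\xi$. Thus $d_\epsilon(\cF_2)=1$. This
reduces Proposition~\ref{torus}, and with it Theorem~\ref{thm}, to
Proposition~\ref{limit}.

\subsection{The adiabatic limit}\label{limitproof}

It remains to prove Proposition~\ref{limit}. We write $\Delta=\Delta_+$. All
constants are independent of $y$, $t$, $u$ and of small $\epsilon$.

\medskip\noindent\emph{Step 1. Fibrewise estimates.}
We say that a family $q(u)$, $u>0$, of fibrewise smoothing operators has
\emph{weight} $w\in\Z$ if its covariant $t$-derivatives $q^{(l)}$ satisfy
\[
\|A^nq^{(l)}(u)\|\le C_{n,l}\,u^{(w-n)/2}\ee^{-\nu u}
\quad\text{for all integers }l\ge0,\ n\ge\min(w,0).
\]
The norms $\|A^n\psi\|$ are the Sobolev norms of the fibre. So multiplication
from the left by a fibrewise operator of order $d\ge0$ lowers the weight by
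$d$. Put
\[
\cI[q](u)=\int_0^u\ee^{-(u-v)A^2}q(v)\,dv,\qquad\text{so that}\quad
(\partial_u+A^2)\cI[q]=q .
\]
We claim that $\ee^{-uA^2}$ has weight $0$ and that $\cI$ raises the weight by
$2$. For $l=0$ the first claim is the spectral theorem. For the second let
$n_0=\min(w,0)$, and write the integrand of $A^n\cI[q](u)$ as
\[
A^{n-n_0}\ee^{-(u-v)A^2}\cdot A^{n_0}q(v)\quad(v\le u/2),\qquad
\ee^{-(u-v)A^2}\cdot A^nq(v)\quad(v\ge u/2).
\]
Both have norm at most $Cu^{(w-n)/2}\ee^{-\nu u}$. The estimates for $l>0$
follow by induction on $l$ from
\begin{equation}\label{der}
[\nabla_t,\ee^{-uA^2}]=-\cI\big[(A\dot A+\dot AA)\ee^{-uA^2}\big],\qquad
[\nabla_t,\cI[q]]=\cI\big[\dot q-(A\dot A+\dot AA)\cI[q]\big].
\end{equation}

\medskip\noindent\emph{Step 2. An approximation of $\ee^{-u\Delta}P^*$.}
Let $q(u,\xi)=\sum_jq_j(u)\xi^j$ be a polynomial with fibrewise coefficients,
and put $\hat q(u)=\sum_jq_j(u)p^j\ee^{-up^2}$. The relation
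$[p,K]=-\ii\epsilon\dot K$ shows that $(\partial_u+\Delta)\hat q$ is the
operator associated in the same way with
\[
(\partial_u+A^2)q-\epsilon(2\ii\xi\dot q+\dot Aq)-\epsilon^2\ddot q .
\]
We therefore define polynomials $q_k$, independent of $\epsilon$, by
\[
q_{-1}=0,\qquad q_0=(A-\ii\xi)\ee^{-uA^2},\qquad
q_k=\cI\big[2\ii\xi\dot q_{k-1}+\dot Aq_{k-1}+\ddot q_{k-2}\big].
\]
By Step 1 and induction, the coefficient of $\xi^j$ in $q_k$ has weight
$k+j-1$. Fix an integer $m>\dim Z_y$ and put
\[
G=\sum_{k=0}^{m+2}\epsilon^k\hat q_k,\qquad \rho=(\partial_u+\Delta)G .
\]

For smooth $\psi$ we have $G(u)\psi\to P^*\psi$ as $u\to0$. Indeed,
$p^j\ee^{-up^2}\psi\to p^j\psi$ in $C^\infty$, since $\ee^{-up^2}$ is a
Gaussian average of parallel transports. For $k\ge1$ all coefficients of $q_k$
have positive weight, except for $\cI[\dot AA\ee^{-uA^2}]$, which is $O(u)$ on
smooth sections. Duhamel's formula now gives
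\begin{equation}\label{duh}
\ee^{-u\Delta}P^*-G(u)=-\int_0^u\ee^{-(u-v)\Delta}\rho(v)\,dv .
\end{equation}

By construction, $\rho$ is a finite sum of terms
$\epsilon^kK(u)p^j\ee^{-up^2}$ with $k\ge m+3$ and $K$ of weight $k+j-3$. The
embedding of the $m$-th Sobolev space of $Z_y$ into $L^2$ is of trace class, so
\[
\|\rho(u)\|_1\le C\sum_{n+l\le m}\|A^n\circ\nabla_t^l\circ\rho(u)\| .
\]
We use $\nabla_t\circ K=\dot K+\ii\epsilon^{-1}Kp$ and
$\|p^j\ee^{-up^2}\|\le Cu^{-j/2}$. They bound the right-hand side by a finite
sum of terms $C\epsilon^{k-l}u^{(k-3-n-l)/2}\ee^{-\nu u}$ with $n+l\le m$.
Hence $\|\rho(u)\|_1\le C\epsilon\,\ee^{-\nu u/2}$.

By (\ref{Pprime}) and (\ref{gap}) we have
$\|P'\psi\|\le C\|\Delta^{1/2}\psi\|$, and so
$\|P'\ee^{-u\Delta}\|\le Cu^{-1/2}\ee^{-\nu u/2}$. Now (\ref{duh}) yields
\begin{equation}\label{error}
\int_0^\infty\big\|P'\ee^{-u\Delta}P^*-P'G(u)\big\|_1\,du=O(\epsilon).
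\end{equation}

\medskip\noindent\emph{Step 3. The first two coefficients.}
In $P'G(u)$ we move $p$ to the right. This gives a finite sum of terms
$\epsilon^kK(u)p^j\ee^{-up^2}$, where $K$ is independent of $\epsilon$ and has
some weight $w$. In particular its fibrewise trace norm is at most
$C\|A^mK(u)\|\le Cu^{(w-m)/2}\ee^{-\nu u}$. We apply Lemma~\ref{trace} with
large $N$ to each term. Together with (\ref{error}) we obtain a finite
expansion
\begin{equation}\label{exp}
\alpha_\epsilon(u)=\sum_{k=-1}^{m+3}\epsilon^ka_k(u)+e_\epsilon(u),\qquad
\int_0^\infty|e_\epsilon(u)|\,du=O(\epsilon),
\end{equation}
where the $a_k$ are independent of $\epsilon$ and decay exponentially as
$u\to\infty$.

The number $\tr(A'\langle q_0\rangle_u)=\tr(A'A\ee^{-uA^2})$ is real, so
$a_{-1}=0$. By (\ref{Pprime}),
\[
a_0(u)=\frac{\ii}{\sqrt{4\pi u}}\Imm\int_\Sigma\tr\Big\langle A'q_1
+\Big(\Omega+\frac{\kappa A+A\kappa}4+\frac\ii2\kappa\xi\Big)q_0
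\Big\rangle_u\,dy\,dt .
\]
Since $\langle\xi^2\rangle_u=1/(2u)$, the term with $q_0$ gives the first trace
in (\ref{f}). Furthermore, by (\ref{der}),
\begin{align*}
\langle q_1\rangle_u
&=\cI\big[\dot AA\ee^{-uA^2}\big]
-\frac1u\,\cI\Big[\cI\big[(A\dot A+\dot AA)\ee^{-uA^2}\big]\Big]\\
&=\int_0^u\ee^{-(u-v)A^2}\Big(\dot AA-\frac{u-v}u(A\dot A+\dot AA)\Big)
\ee^{-vA^2}dv .
\end{align*}
After the substitution $v=ru$ this is the operator $J(u)$ of (\ref{J}). As
$f_A$ is imaginary, we conclude that
\begin{equation}\label{a0}
a_0(u)=\frac1{\sqrt{4\pi u}}\int_\Sigma f_A(u)\,dy\,dt .
\end{equation}

\medskip\noindent\emph{Step 4. Small times.}
For $\delta>0$ consider the polynomial
\[
\epsilon\longmapsto\sum_{k=0}^{m+3}\epsilon^k\int_\delta^\infty a_k\,du .
\]
By Lemma~\ref{detlem} and (\ref{exp}), its value at each small $\epsilon>0$
converges as $\delta\to0$. A polynomial of degree at most $m+3$ is determined
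linearly by its values at $m+4$ points. Therefore each coefficient converges as
$\delta\to0$. It follows that
\[
\int_0^\infty\alpha_\epsilon\,du
=\lim_{\delta\to0}\int_\delta^\infty a_0\,du+O(\epsilon).
\]
By (\ref{a0}) and (\ref{F}) the limit on the right is
$-2\pi\ii\int_\Sigma F(A)$. This proves Proposition~\ref{limit} and completes
the proof of Theorem~\ref{thm}. \qed

\end{document}
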